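\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{hyperref}
\setcitestyle{authoryear,open={(},close={)}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Screening on a Network of Wage Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Workers bargain for two periods with a firm that privately knows their value, and see some of each other's wages in between. \cite{vs2020} showed that in pure equilibria of this game the high-value firm is indifferent between accepting and rejecting all screening offers, and left the characterization of equilibrium open. I give necessary and sufficient conditions for pure equilibrium, for every prior and every observation network, with heterogeneous workers and asymmetric offers. With identical workers, the range of priors that admits pure screening is explicit and does not depend on the network, although deciding whether a given set of workers can screen is NP-hard. When workers are as patient as the firm and pure screening is not ruled out by discounting, no equilibrium on any network, pure or mixed, gives them more in total than pay secrecy. Finally, the irrelevance of penalties for pay discrimination depends on symmetric offers. Without that restriction a penalty can change who screens, even though it is never paid.
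\end{abstract}

A firm that knows the value of its workers' output gives something away each time it agrees to a high wage. The worker who receives the wage learns that she can ask for more next year, and so does every colleague who sees her pay. Rules on pay transparency determine who sees whom, and the resulting pattern is rarely symmetric. Some workers are conspicuous, some are well informed, and some find negotiation more costly than others.

\cite{vs2020}, henceforth VS, introduced a two-period model of this situation. Each worker either screens the firm, by demanding a wage that only a high-value firm would pay, or pools. The firm's payoff is supermodular in the set of demands it accepts. The central result of VS (Proposition 1) is that in a pure equilibrium, if all observation probabilities are interior, the high-value firm is indifferent between accepting every demand and rejecting every demand. This necessary condition determines the sum of the demands. VS leaves open which outcomes are equilibria, and assumes symmetric observation and symmetric offers to obtain its conclusions on the collapse of screening and on anti-discrimination law.

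The goal of this paper is to characterize equilibrium without these restrictions. The difficulty is that a worker who deviates changes what she herself infers from a rejection. The firm's reply and her beliefs must be found together, and the reply may have to be random even when play on the path is pure. The key step is to show that the reply solves a concave program, and that this program splits into two supermodular maximization problems. On any network, each worker then has just three deviations that matter: pooling, the highest demand accepted for sure, and the highest demand accepted with one particular probability.

This gives the main result, Proposition \ref{prop:main}: an explicit list of conditions that are necessary and sufficient for a pure equilibrium. The conditions for pooling workers, which are the ones VS left open, have a closed form that does not involve the screening offers. One would like to eliminate the offers from the conditions for screening workers too. I do so when no worker would screen at the prior in the last period (Proposition \ref{prop:low}), and show that in general the problem is NP-hard (Proposition \ref{prop:hard}).

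Several conclusions are nonetheless independent of the network. The indifference result of VS holds for all networks and survives randomization by the firm (Proposition \ref{prop:rent}), though not randomization by workers (Proposition \ref{prop:random}). With identical workers, pure screening is possible on a given network exactly when it is possible for a worker bargaining alone (Proposition \ref{prop:identical}). I do not classify the equilibria with random offers, but I obtain a tight bound on workers' total payoff that covers them all (Proposition \ref{prop:welfare}).

Finally, I return to discrimination. VS finds that penalties have no effect when the firm can invoke the salary negotiation defense. I show that a penalty leaves the wage bill of a given set of screening workers unchanged, but allows new divisions of that bill. In a two-worker example with symmetric observation, a protected worker can screen only if there is a penalty.

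\subsubsection*{Related literature}

The model, the supermodularity of the firm's payoff, and the link between supermodularity and indifference are due to VS. With one worker the model is a version of the two-period ratchet problem of \cite{fgt1985} and \cite{ht1988}. Its pooling, separating and semi-separating regimes are well known \citep[ch.~9]{bd2005}. VS also observes that randomization by the firm can help workers at high priors. Here such randomization appears as a deviation that pure equilibria must withstand. \cite{emw2024} study the reverse configuration, with one uninformed principal and many informed agents.

If second-period behavior is held fixed, the first period is a game in which sellers post prices to one buyer, as in \cite{bnp2014}. The connection between complementarity, zero rent and the core is familiar from common agency \citep{bw1986,ll2001}. What is new here is that the buyer's valuation depends on beliefs, which move when a seller deviates. I handle this with the level-set construction of \cite{lovasz1983} and the comparative statics of \cite{topkis1978}. \cite{cph2023} show that transparency lowers average wages in a model with two-sided private information. My welfare bound points in the same direction, for a different game and for arbitrary networks.

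Section \ref{sec:model} sets out the model and Section \ref{sec:eq} characterizes equilibrium. Section \ref{sec:het} treats a class of economies with heterogeneous workers, and Section \ref{sec:disc} treats discrimination. The hardness proof is in Appendix \ref{app:hard}.

\section{A bargaining model with an observation network}\label{sec:model}

One firm bargains with a set $W$ of $n$ workers in each of two periods. It privately knows the output $s\in\{s',s''\}$ of a worker per period, where $s'>0$ and $\Delta=s''-s'>0$. The high type $s''$ has prior probability $p\in(0,1)$. Each period has two rounds of offers by the workers, with discount factor $\delta\in(0,1)$ between rounds. Offers are simultaneous and are seen only by the firm. Disagreement gives the firm $0$ and the worker $-d$. Between periods the firm discounts by $\beta\in(0,1)$ and worker $i$ by $\beta_i\in(0,1]$. Worker $i$ bears a cost $c_i\in[0,\Delta)$ in any period in which her opening offer exceeds $s'$. Workers are \emph{identical} if $\beta_i=\beta$ and $c_i=0$ for all $i$, as in the main model of VS.

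After the first period, worker $i$ sees the wages of a random set $O_i\subseteq W$ that contains $i$ and is independent of $s$ and of play. The \emph{network} is the list of distributions of these sets, and is arbitrary. Let
\[
r_i(A)=\Pr(O_i\cap A\neq\varnothing),\qquad R(A)=\sum_{i\in W}r_i(A).
\]
Both functions are increasing and submodular. In VS, $i$ observes each $j$ independently with probability $\rho_{ij}$. The network is \emph{symmetric} if, in addition, $\rho_{ij}=\rho$ for all $i\ne j$.

The solution concept is perfect Bayesian equilibrium with the following continuation play, as in VS.
\begin{enumerate}[(a)]
\item Offers lie in $[s',s'']$. Both types accept $s'$ at once. The low type rejects any higher offer, which I call a \emph{demand}.
\item A worker who has received or seen a wage above $s'$ has \emph{evidence}. She can show it to the firm, and obtains $s''$ in the second period.
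\item A worker without evidence offers $s'$ in any second round. She opens the second period either with $s'$ (pooling) or with $w^s=\delta s'+(1-\delta)s''$ (screening), which the high type accepts.
\end{enumerate}
I assume that $d$ is large enough to make the second-round offer in (c) optimal.\footnote{A worker without evidence has belief at most $p$. A higher second-round offer therefore loses at least $\delta(1-p)(s'+d)$, and gains an amount bounded independently of $d$. Acceptance of $s'$ is supported by beliefs that treat its rejection as no news.} What remains to be determined are the opening offers in period one, the set of demands that the high type accepts, and the choice in (c). The low type never generates evidence, so Bayes' rule fixes the belief of a worker without evidence, even after her own deviation.

An equilibrium is \emph{pure} if opening offers are deterministic and the high type accepts every demand made on the path. Play off the path may be random.

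\subsection{Preliminary calculations}

Write $i$'s opening offer in period one as $w^s-\Delta y_i$. I call $y_i\in[-\delta,1-\delta]$ her \emph{concession}, so $y_i=1-\delta$ means pooling. Let $D=\{i:y_i<1-\delta\}$ be the set of demands, and write $y(A)=\sum_{i\in A}y_i$.

Measure the high type's payoff in units of $\Delta$. In period two it earns $0$ from a worker with evidence, $\delta$ from one who screens, and $1$ from one who pools. So $j$'s second-period choice, given her offer, is described by the firm's expected profit $t_j(O_j)\in[\delta,1]$ when she has no evidence. Relative to rejecting all demands, accepting $A\subseteq D$ yields
\begin{equation}\label{eq:pi}
\pi(A)=y(A)-\beta\sum_{j\in W}\E\big[t_j(O_j)\one\{O_j\cap A\ne\varnothing\}\big].
\end{equation}
This function is supermodular.

Measure workers' payoffs in units of $p\Delta$, and put
\[
\gamma_i=\frac{c_i}{\Delta},\qquad \kappa_i=\frac{(1-p)(1-\delta)s'+c_i}{p\Delta},\qquad \eta=\frac{(1-\delta)s'}{\Delta}.
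\]
Fix $i$'s offer and her set $O_i$. Let $m$ be the probability, given the high type, that she obtains evidence. Her second-period payoff net of $s'$ is $(1-\gamma_i)m$ if she pools in the absence of evidence, and $1-\delta-\kappa_i+\delta m$ if she screens. Since $\gamma_i<\kappa_i$, she screens when $m<\theta_i$ and pools when $m>\theta_i$, where
\[
\theta_i=\frac{1-\delta-\kappa_i}{1-\delta-\gamma_i}\in(0,1)\quad\text{if }\kappa_i<1-\delta,\qquad \theta_i=0\quad\text{otherwise.}
\]
Equivalently, $t_i$ is optimal if and only if it is a subgradient at $m$ of the convex function
\[
h_i(m)=\delta m+(1-\delta)(m-\theta_i)_+ ,
\]
which is to be read as $h_i(m)=m$ on all of $\mathbb R$ if $\kappa_i>1-\delta$. The value of her information, relative to $m=0$, is
\[
I_i(m)=\delta\min\{m,\theta_i\}+(1-\gamma_i)(m-\theta_i)_+ .
\]
If the high type accepts her demand with probability $a_i$, her payoff relative to pooling and learning nothing is
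\begin{equation}\label{eq:U}
U_i=\one\{i\in D\}\big[a_i(1-\delta-y_i)-(1-a_i)\eta-\kappa_i\big]+\beta_i\,\E\, I_i\big(m(O_i)\big).
\end{equation}
Define
\[
u_i=1-\delta-\kappa_i+\beta_iI_i(1),\qquad v_i=\theta_i(1-\delta)-(1-\theta_i)\eta-\kappa_i+\beta_i\delta\theta_i .
\]
A demand accepted for sure yields $u_i-y_i$. A demand with $a_i=m=\theta_i$ yields $v_i-\theta_iy_i$.

For a submodular $f$ with $f(\varnothing)=0$, the \emph{core} of $f$ on $C$ is the set of $y\in\mathbb R^C$ with $y(C)=f(C)$ and $y(A)\le f(A)$ for all $A\subseteq C$. Its elements are nonnegative if $f$ is increasing. I use three standard facts \citep{edmonds1970,shapley1971,fujishige2005}.
\begin{enumerate}[(F1)]
\item The maximizers of a supermodular set function are closed under union and intersection. In particular there is a least and a greatest maximizer.
\item The core of a sum of submodular functions is the sum of their cores.
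\item The core contains a point $y\le\bar u$ if and only if $f(C)-f(A)\le\bar u(C\setminus A)$ for all $A\subseteq C$.
\end{enumerate}

\section{Equilibrium}\label{sec:eq}

Consider first the aftermath of a deviation by worker $i$ from deterministic offers. The other workers do not see her offer, so their offers and their rules $t_j$ stay fixed. A \emph{continuation} is a lottery $\mu$ over accepted sets and a rule $t_i$ that are best replies to each other. For $\tau\in\{\delta,1\}$ and $A\subseteq D\cup i$, let
\[
G_i^\tau(A)=y(A\setminus i)-\beta\sum_{j\ne i}\E\big[t_j(O_j)\one\{O_j\cap A\ne\varnothing\}\big]-\beta\tau r_i(A).
\]
When $i$'s concession is $y_i$, let $F^\tau(A)=G_i^\tau(A)+y_i\one\{i\in A\}$, defined on subsets of the resulting set of demands. This would be the firm's gain if $t_i$ were constant at $\tau$.

\begin{lemma}\label{lem:reply}
The least maximizer of $F^1$ is contained in every maximizer of $F^\delta$. Moreover:
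\begin{enumerate}[(a)]
\item There is a continuation in which the firm accepts the least maximizer of $F^\delta$ with probability $\theta_i$, and the least maximizer of $F^1$ otherwise. I call it the \emph{least continuation}.
\item In any continuation, let $a_k$ be the probability that $k$ is accepted, and let $L_z=\{k:a_k>z\}$. Then $L_z$ maximizes $F^\delta$ for $z\in[0,\theta_i)$ and $F^1$ for $z\in[\theta_i,1)$, and
\[
\E\, I_i\big(m(O_i)\big)=\delta\int_0^{\theta_i}r_i(L_z)\,dz+(1-\gamma_i)\int_{\theta_i}^1r_i(L_z)\,dz .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F^1$ is supermodular and $F^\delta-F^1=\beta(1-\delta)r_i$ is increasing. Hence
\[
F^1(A\cap B)+F^\delta(A\cup B)\ge F^1(A)+F^\delta(B).
\]
If $A$ maximizes $F^1$ and $B$ maximizes $F^\delta$, then $A\cap B$ maximizes $F^1$. This gives the first claim.

Let $K=F^1+\beta r_i$ and $m_\mu(O)=\mu\{A:A\cap O\neq\varnothing\}$. Consider the concave function
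\[
\Psi(\mu)=\E_\mu K(A)-\beta\,\E\, h_i\big(m_\mu(O_i)\big).
\]
A lottery $\mu$ maximizes $\Psi$ if and only if it maximizes $\E_\mu K-\beta\,\E[t_i(O_i)m_\mu(O_i)]$ for some subgradients $t_i(O)\in\partial h_i(m_\mu(O))$. This is the definition of a continuation. So the continuation lotteries are exactly the maximizers of $\Psi$.

Given any $\mu$, draw $z$ uniformly from $[0,1)$. The random set $L_z$ has the same marginals as $\mu$, and it meets each set $O$ with probability $\max_{k\in O}a_k\le m_\mu(O)$. Now $K$ is an additive function minus a nonnegative combination of indicators $\one\{O\cap A\ne\varnothing\}$, and $h_i$ is strictly increasing. Therefore
\[
\Psi(\mu)\le\int_0^{\theta_i}F^\delta(L_z)\,dz+\int_{\theta_i}^1F^1(L_z)\,dz\le\theta_i\max F^\delta+(1-\theta_i)\max F^1 .
\]
The lottery in (a) is supported on nested sets, so it attains this bound. Both inequalities are thus equalities in every continuation. The first forces $m_\mu(O_i)=\max_{k\in O_i}a_k$ almost surely, which gives the formula in (b). The second forces the optimality of $L_z$, because $L_z$ is a right-continuous step function of $z$.
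\end{proof}

Let $B_i^\tau$ be the least maximizer of $G_i^\tau$ among sets that exclude $i$, and let
\[
\hat y_i^\tau=\max_{A\not\ni i}G_i^\tau(A)-\max_{A\ni i}G_i^\tau(A).
\]
If $i$ makes a demand with $y_i>\hat y_i^\tau$, every maximizer of $F^\tau$ contains $i$. Otherwise the least maximizer is $B_i^\tau$, and no maximizer contains $i$ when $y_i<\hat y_i^\tau$. Adding $i$ to a set cannot raise $G_i^\tau$, so $\hat y_i^\tau\geq0$. Lowering $\tau$ from $1$ to $\delta$ raises the second maximum by $\beta(1-\delta)$ and the first by at most this amount, so $\hat y_i^\delta\le\hat y_i^1$. Define
\begin{align*}
V_i^0&=\beta_i\delta\theta_i\,r_i(B_i^\delta)+\beta_i(1-\gamma_i)(1-\theta_i)\,r_i(B_i^1),\\
V_i^\delta&=v_i-\theta_i\hat y_i^\delta+\beta_i(1-\gamma_i)(1-\theta_i)\,r_i(B_i^1),\\
V_i^1&=u_i-\hat y_i^1 .
\end{align*}

\begin{lemma}\label{lem:three}
Fix deterministic offers $y$, and a lottery $\mu$ and rules $(t_j)_{j\in W}$ that are best replies to each other. They form the path of an equilibrium if and only if, for every $i$, we have $U_i\ge V_i^0$, and $U_i\ge V_i^\tau$ for each $\tau\in\{\delta,1\}$ with $\hat y_i^\tau<1-\delta$.
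\end{lemma}

\begin{proof}
For necessity, apply Lemma \ref{lem:reply}(b). If $i$ pools, $L_z$ contains $B_i^\delta$ for $z<\theta_i$ and $B_i^1$ for $z\ge\theta_i$, so she gets at least $V_i^0$. A demand with concession just above $\hat y_i^1$ is accepted for sure, and yields almost $V_i^1$. If $\hat y_i^\delta<\hat y_i^1$, a demand with concession just above $\hat y_i^\delta$ has $a_i=\theta_i$, and $L_z\supseteq B_i^1$ for $z\ge\theta_i$. Its payoff is at least $V_i^\delta$ in the limit. If instead $\hat y_i^\delta=\hat y_i^1<1-\delta$, then $V_i^1-V_i^\delta\ge(1-\theta_i)(1-\delta+\eta-\hat y_i^1)>0$, so the condition for $\tau=\delta$ is implied.

For sufficiency, follow each unilateral deviation by its least continuation. Pooling yields $V_i^0$. A demand yields $V_i^0-\eta-\kappa_i$ if $y_i\le\hat y_i^\delta$, at most $V_i^\delta$ if $\hat y_i^\delta<y_i\le\hat y_i^1$, and less than $V_i^1$ if $y_i>\hat y_i^1$. After deviations by several workers, let the firm play any best reply.
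\end{proof}

The indifference result of VS now follows with no condition on the network or on the firm's strategy.

\begin{proposition}\label{prop:rent}
In any equilibrium with deterministic offers, let $C$ be the set of demands accepted with positive probability. Then $\pi(C)=\pi(\varnothing)=\max\pi$.
\end{proposition}

\begin{proof}
Suppose $\max\pi>0$. The least maximizer of $\pi$ then contains a worker $i$ with $y_i>0$. She is accepted for sure, so $t_i\equiv1$ and $\pi=F^1$. Every maximizer of $F^1$ contains $i$, and this remains true if she lowers $y_i$ slightly. By Lemma \ref{lem:reply} she is then still accepted for sure, at a higher wage. This is a contradiction, so $\max\pi=0=\pi(\varnothing)$. Finally, $C$ is a union of maximizers, and (F1) applies.
\end{proof}

A pure outcome is a screening set $C$ together with concessions $y\in\mathbb R^C$. For $i\in C$ let
\[
\varphi_i=\max_{A\subseteq C\setminus i}\big\{y(A)-\beta R(A)+\beta(1-\delta)r_i(A)\big\},
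\]
and let $B_i$ be the least maximizer. For $j\notin C$, define her \emph{exclusive audience} by
\[
e_j=\sum_{k\ne j}\tau_k\Pr(j\in O_k,\ O_k\cap C=\varnothing),
\]
where $\tau_k=\delta$ if $\theta_k>0$ and $\tau_k=1$ otherwise. This is a weighted count of the workers who see $j$ and see no screening worker. The proof below shows that her thresholds are
\begin{equation}\label{eq:pooler}
\hat y_j^\tau=\beta\big[\tau(1-r_j(C))+e_j\big],\qquad \tau\in\{\delta,1\}.
\end{equation}

\begin{proposition}\label{prop:main}
For any network, prior and worker characteristics, $(C,y)$ is a pure equilibrium outcome if and only if the following conditions hold.
\begin{enumerate}[(i)]
\item The vector $y$ is in the core of $\beta R$ on $C$, and $y_i<1-\delta$ for all $i\in C$.
\item For every $i\in C$,
\[
u_i-y_i\ge\max\big\{\beta_i\delta\theta_i\,r_i(B_i),\ \ v_i-\theta_i\big(y_i-\beta(1-\delta)+\varphi_i\big)\big\}.
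\]
\item For every $j\notin C$, with $\hat y_j^\tau$ given by \eqref{eq:pooler},
\begin{align*}
\beta_jI_j(1)\,r_j(C)&\ge u_j-\hat y_j^1&&\text{if }\hat y_j^1<1-\delta,\\
\beta_jI_j(1)\,r_j(C)&\ge v_j-\theta_j\hat y_j^\delta&&\text{if }\hat y_j^\delta<1-\delta.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
On the path $t_k(O)=1$ if $O$ meets $C$, since then $m=1$. Otherwise $m=0$ and $t_k(O)=\tau_k$.\footnote{If $\kappa_k=1-\delta$, any value in $[\delta,1]$ is optimal at $m=0$. This value enters only through the numbers $e_j$, and condition (iii) is weakest when it equals $1$.} Hence $\pi(A)=y(A)-\beta R(A)$ for $A\subseteq C$. By Proposition \ref{prop:rent}, (i) is necessary. Conversely, (i) makes it optimal to accept $C$. It remains to evaluate Lemma \ref{lem:three} under (i).

Let $i\in C$, so that $U_i=u_i-y_i$. Among sets that exclude $i$, the maximum of $G_i^1$ is $0$, attained at $\varnothing$, and the maximum of $G_i^\delta$ is $\varphi_i$. Among sets that contain $i$, both maxima are attained at $C$, and they equal $-y_i$ and $-y_i+\beta(1-\delta)$. Thus
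\[
B_i^1=\varnothing,\qquad B_i^\delta=B_i,\qquad \hat y_i^1=y_i,\qquad \hat y_i^\delta=y_i-\beta(1-\delta)+\varphi_i .
\]
The inequality $U_i\ge V_i^1$ holds with equality, and the other two are (ii).

Let $j\notin C$, so that $U_j=\beta_jI_j(1)r_j(C)\geq V_j^0$. For $A\subseteq C$ we have
\[
G_j^\tau(A)=\pi(A)+\beta(1-\tau)r_j(A).
\]
Both terms are maximized at $C$. So the maximum without $j$ is $\beta(1-\tau)r_j(C)$, and $B_j^1=\varnothing$. By supermodularity, the increment $G_j^\tau(A\cup j)-G_j^\tau(A)$ is also greatest at $A=C$, where it equals $-\beta[\tau(1-r_j(C))+e_j]$. Hence the maximum with $j$ is attained at $C\cup j$. This proves \eqref{eq:pooler}, and the remaining inequalities of Lemma \ref{lem:three} are (iii).
\end{proof}

The second entries in (ii) and (iii) are the payoffs from a higher demand that the firm accepts only with probability $\theta$. These constraints do not appear in VS.\footnote{With identical workers and $ps''<s'$, the threshold $\hat y_j^1$ agrees with Lemma 9 of VS. When $ps''>s'$ it is lower by $\beta(1-\delta)r_j(C)$, because a rejected deviator who was expected to be accepted pools in period two.} The proposition also shows when screening is fragile. By Lemma \ref{lem:reply}, a switch to pooling by $i\in C$ can be followed by the sure rejection of all other demands if and only if $\theta_i=0$ or $\varphi_i=0$. Otherwise each member of $B_i\neq\varnothing$ is still accepted with probability at least $\theta_i$.

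\subsection{Identical workers}

With identical workers I drop the subscripts on $\kappa,\theta,I,u,v$. Let
\[
p^*=\frac{s'}{s''},\qquad p^{**}=\frac{s'}{s''}\cdot\frac{s''+\beta\Delta}{s'+\beta\Delta}.
\]
If $p<p^*$ then $\theta=0$, $u<\beta$ and $v<0$. If $p\ge p^*$ then $\theta=(ps''-s')/(p\Delta)$ and $\kappa=(1-\delta)(1-\theta)$, so
\[
u-\beta=(1-\beta)(1-\delta)\theta,\qquad v-\beta\delta\theta=(1-\delta)\Big[\theta-(1-\theta)\frac{s''}{\Delta}\Big].
\]
The first expression is at least the second if and only if $\beta\theta\Delta\le(1-\theta)s''$, that is, $p\le p^{**}$. Therefore
\begin{equation}\label{eq:range}
u-\beta\ge\max\{0,\,v-\beta\delta\theta\}\iff p^*\le p\le p^{**}.
\end{equation}

A worker who bargains alone must concede $\beta$ to be accepted for sure. In a network she may concede less, or be left with a fallback set $B_i$. The next lemma shows that some screening worker does neither.

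\begin{lemma}\label{lem:sink}
If $C\ne\varnothing$ and $y$ is in the core of $\beta R$ on $C$, then some $i\in C$ has $y_i\ge\beta$ and $\varphi_i=0$.
\end{lemma}

\begin{proof}
By (F2), $y=\beta\sum_{j\in W}x^j$ with each $x^j\geq0$ in the core of $r_j$ on $C$. Choose such a decomposition to maximize $\sum_{j\in C}x^j_j$. For distinct $j,k\in C$, draw an arc $j\to k$ if $x^j_k>0$.

Suppose there is a directed cycle. For each of its arcs $j\to k$, move a small amount $\varepsilon$ from $x^j_k$ to $x^j_j$. This preserves $y$. Each $x^j$ stays in its core, because sets without $j$ receive no more than before, and sets with $j$ have $r_j(A)=1=x^j(C)$. The objective rises, which is a contradiction.

So some $i\in C$ has no outgoing arc, and $x^i_i=1$. Then $y_i\ge\beta$. For $A\subseteq C\setminus i$ we have $y(A)=\beta\sum_{j\ne i}x^j(A)\le\beta R(A)-\beta r_i(A)$, which gives $\varphi_i=0$.
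\end{proof}

\begin{proposition}\label{prop:identical}
Suppose workers are identical.
\begin{enumerate}[(a)]
\item On any network, a pure equilibrium with $C\ne\varnothing$ exists if and only if $\delta+\beta<1$ and $p^*\le p\le p^{**}$. In that case $C=W$ with $y_i=\beta$ for all $i$ is an equilibrium outcome.
\item On a symmetric network with $\rho>0$, every pure equilibrium has $C=\varnothing$ or $C=W$, whether or not offers are symmetric.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take a pure equilibrium with $C\neq\varnothing$, and the worker $i$ from Lemma \ref{lem:sink}. Condition (i) gives $\beta<1-\delta$. Since $y_i\ge\beta$, $\varphi_i=0$ and $\theta<1$, condition (ii) gives the inequality in \eqref{eq:range}. Conversely, let $C=W$ and $y_i=\beta$. Then $\beta R(A)-y(A)=\beta\sum_{j\notin A}r_j(A)$. So (i) holds, every $\varphi_i$ is zero, and (ii) is \eqref{eq:range}. Condition (iii) is vacuous.

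(b) Suppose $k=|C|$ satisfies $0<k<n$. Let $x=(1-(1-\rho)^k)/k$, so that $x>0$ and $x\ge\rho(1-\rho)^k$. By (i), some $i\in C$ has $y_i\ge\beta R(C)/k=\beta+\beta(n-k)x$. Any $j\notin C$ has $e_j\le(n-k-1)\rho(1-\rho)^k<(n-k)x$. Hence $\hat y_j^1<y_i-\beta r_j(C)<1-\delta$. By (ii), $u\ge y_i$, and so $u-\hat y_j^1>\beta r_j(C)\ge\beta I(1)r_j(C)$. This violates (iii).
\end{proof}

Thus identical workers in a symmetric network never free ride in a pure equilibrium. The information that a pooling worker receives is worth less to her than the reduction it causes in the concession she would need to screen.

With independent links, the conditions of Proposition \ref{prop:main} can be checked for a given $(C,y)$ in polynomial time, by submodular minimization \citep{gls1981}. Unless $\mathrm{P}=\mathrm{NP}$, no such test exists for $C$ alone.

\begin{proposition}\label{prop:hard}
It is NP-hard to decide, given a network and a set $C$, whether $C$ is the screening set of a pure equilibrium. This holds with identical workers, independent links, and fixed values of $s',s'',p,\delta,\beta$.
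\end{proposition}

The proof is in Appendix \ref{app:hard}.

\subsection{Mixed strategies}

I now allow both the firm and the workers to randomize. \emph{Pay secrecy} is the network with $O_i=\{i\}$ for all $i$. Let
\[
U_i^*=\max\{0,\ u_i-\beta,\ v_i-\beta\delta\theta_i\}.
\]

\begin{proposition}\label{prop:welfare}
Suppose $\delta+\beta<1$ and $\beta_i=\beta$ for all $i$. Under pay secrecy each worker gets $U_i^*$. In every equilibrium on every network,
\[
\sum_iU_i\le\sum_iU_i^* .
\]
If workers are identical, every network has an equilibrium with deterministic offers that attains this bound.
\end{proposition}

\begin{proof}
Let $a_i$ be the acceptance probability conditional on $i$'s offer. Let $m_i$ be the probability of evidence conditional on her offer and $O_i$, so that $m_i\ge a_i$. The firm can always reject every demand. Taking expectations in \eqref{eq:pi} therefore gives $\sum_i\E[a_iy_i]\ge\beta\sum_i\E[t_im_i]$. By \eqref{eq:U},
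\[
\sum_iU_i\le\sum_i\E\Big[\one\{i\in D\}\big(a_i(1-\delta+\eta)-\eta-\kappa_i\big)+\beta\big(I_i(m_i)-t_im_i\big)\Big].
\]
We always have $I_i(m_i)\le t_im_i$. So the expression in square brackets is at most $0$ if $i$ pools, and at most $v_i-\beta\delta\theta_i$ if she makes a demand with $a_i\le\theta_i$. If $a_i>\theta_i$ then $t_i=1$. Since $I_i(m)-m$ is nonincreasing, the expression is then at most
\[
a_i(1-\delta+\eta-\beta)+\beta I_i(a_i)-\eta-\kappa_i .
\]
This increases in $a_i$ and equals $u_i-\beta$ at $a_i=1$. The bound follows.

Under secrecy the game separates into one-worker games, in which $\hat y_i^\tau=\beta\tau$. The deviations in Lemma \ref{lem:three} secure $U_i^*$, and the bound gives equality.

Now let workers be identical. If $p<p^*$, then $C=\varnothing$ satisfies Proposition \ref{prop:main} and $U_i^*=0$. If $p^*\le p\le p^{**}$, use Proposition \ref{prop:identical}(a). If $p>p^{**}$, let every worker concede $\beta\delta$ and set $t_i\equiv\delta$. Let the firm accept all demands with probability $\theta$ and none otherwise. These are mutual best replies, because $m_i=\theta$ and $\pi(A)=\beta\delta(|A|-R(A))$ is maximized at $\varnothing$ and $W$. The maximum of $G_i^\tau$ is $0$ without $i$, attained at $\varnothing$, and $-\beta\tau$ with $i$, attained at $W$. So the three values in Lemma \ref{lem:three} are $0$, $v-\beta\delta\theta$ and $u-\beta$. Each worker gets the second of these, which is the largest.
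\end{proof}

The firm charges in advance for all the information that it releases, and this charge is at least what the information is worth to workers. The next result shows that Proposition \ref{prop:rent} does not extend to random offers. The construction follows the mixed equilibria of the Nash demand game.

\begin{proposition}\label{prop:random}
Consider two identical workers on a symmetric network with $\rho>0$, and suppose $\delta+\beta<1$ and $p^*<p<p^{**}$. There is an equilibrium in which, with positive probability, the high type strictly prefers accepting both demands to rejecting both.
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ with $\varepsilon<\beta\delta\rho$, $\beta+\varepsilon<1-\delta$ and $u-\beta-\varepsilon>\max\{0,v-\theta(\beta\delta-\varepsilon)\}$. Each worker concedes $\beta+\varepsilon$ with probability $q$ and $\beta-\varepsilon$ otherwise, and sets $t_i\equiv1$. The firm accepts both demands if $y_1+y_2\ge2\beta$, and neither otherwise. The payoff from conceding $\beta-\varepsilon$ is continuous in $q$. It equals $v-\theta(\beta-\varepsilon)$ at $q=\theta$ and $u-\beta+\varepsilon$ at $q=1$. Choose $q\in(\theta,1)$ to make it equal to $u-\beta-\varepsilon$, the payoff from the other offer. Then $m_i>\theta$ on the path, so $t_i\equiv1$ is optimal.

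Fix any offer by $i$, and let $j$ follow her strategy. The remaining game between the firm and $i$ is finite, so it has an equilibrium. Accepting only $j$ yields at most $\varepsilon-\beta\delta\rho<0$. Accepting both beats accepting only $i$ by $y_j-\beta(1-\rho)>0$. So pooling yields $0$ to $i$. After a demand the firm accepts both or neither, and accepting both yields $y_i+y_j-\beta-\beta\,\E t_i$. This also verifies its behavior on the path.

If $a_i=0$, a demand has a negative payoff. If $0<a_i\le\theta$, then $y_i\ge\beta\delta-\varepsilon$, and $i$ gets at most $v-\theta(\beta\delta-\varepsilon)$. If $a_i>\theta$, then $t_i\equiv1$. In that case either $y_i\ge\beta+\varepsilon$, or $y_i\ge\beta-\varepsilon$ and $a_i\le q$. No deviation is profitable. With probability $q^2$ the firm gains $2\varepsilon$ by accepting.
\end{proof}

\section{Heterogeneous workers}\label{sec:het}

The sets $B_i$ are the source of the hardness in Proposition \ref{prop:hard}, and they matter only when $\theta_i>0$. Suppose now that $\theta_i=0$ for all $i$, which holds if $p\le p^*$ or if negotiation is costly enough. Screening can still pay when workers are more patient than the firm, as in the appendix of VS. In this case the equilibrium screening sets have a simple description. Let
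\[
\bar u_i=\min\{u_i,\,1-\delta-\varepsilon\},\qquad \Phi(A)=\bar u(A)-\beta R(A).
\]
The role of $\varepsilon$ is only to keep demands strictly above $s'$.

\begin{proposition}\label{prop:low}
Suppose $\theta_i=0$ for all $i$, and let $\varepsilon>0$ be sufficiently small. Then $C$ is the screening set of a pure equilibrium if and only if
\begin{enumerate}[(a)]
\item $\Phi(C)\ge\Phi(A)$ for all $A\subseteq C$, and
\item $\beta[R(C\cup j)-R(C)]\ge\min\{1-\delta,\ u_j-\beta_j(1-\gamma_j)r_j(C)\}$ for all $j\notin C$.
\end{enumerate}
A pure equilibrium always exists. The greatest maximizer of $\Phi$ is an equilibrium screening set, and it contains every other one.
\end{proposition}

\begin{proof}
Here $v_i<0$ and $\hat y_j^1=\beta[R(C\cup j)-R(C)]$. So (iii) becomes (b), and (ii) becomes $y_i\le u_i$. There are finitely many sets $C$. For small $\varepsilon$, therefore, (i) and (ii) have a solution exactly when the core contains a point $y\le\bar u$. By (F3) this is (a). Take $\varepsilon$ also so small that no number $\beta[R(A\cup j)-R(A)]$ lies in $(1-\delta-\varepsilon,1-\delta)$.

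The function $\Phi$ is supermodular, so it has a greatest maximizer $C^*$, which satisfies (a). For $j\notin C^*$ we have $\beta[R(C^*\cup j)-R(C^*)]>\bar u_j$, which implies (b). If $C$ satisfies (a), then
\[
\Phi(C\cup C^*)-\Phi(C^*)\ge\Phi(C)-\Phi(C\cap C^*)\ge0,
\]
so $C\subseteq C^*$.
\end{proof}

\section{Application: penalties for discrimination}\label{sec:disc}

Let $Y$ be a set of protected workers. Following VS, suppose the law admits the salary negotiation defense. The firm pays a penalty $\ell\Delta$ whenever it rejects the first-period demand of some $i\in Y$ and $i$ sees a wage above $s'$ paid to a worker outside $Y$. A share $\alpha\in[0,1]$ goes to $i$. The firm's gain becomes $\pi(A)-\ell\Lambda(A)$, where
\[
\Lambda(A)=\sum_{i\in(D\cap Y)\setminus A}r_i(A\setminus Y)=\sum_{i\in D\cap Y}\Big[r_i\big(A\setminus(Y\setminus i)\big)-\one\{i\in A\}\Big].
\]
Proposition 3 of VS states that outcomes are independent of $\ell$ when the network and the offers are symmetric. The next result gives forms of this irrelevance that hold on any network. Call $(C,y)$ \emph{fragile} if $\varphi_i=0$ for all $i\in C$. Equal concessions summing to $\beta R(C)$ on a symmetric network are fragile, by the concavity of $k\mapsto1-(1-\rho)^k$.

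\begin{proposition}\label{prop:fine}
Fix any network.
\begin{enumerate}[(a)]
\item For all $\ell$ and $\alpha$, every pure equilibrium satisfies $y(C)=\beta R(C)$, and $y(A)\le\beta R(A)+\ell\Lambda(A)$ for all $A\subseteq C$.
\item If $(C,y)$ is fragile and $\theta_j=0$ for all $j\in Y\setminus C$, then whether $(C,y)$ is a pure equilibrium outcome does not depend on $\ell$ or $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
The second expression for $\Lambda$ shows that $-\ell\Lambda$ is an additive function minus a nonnegative combination of indicators $\one\{O\cap A\ne\varnothing\}$. So the proofs of Lemma \ref{lem:reply} and Proposition \ref{prop:rent} apply with this term added. Since $\Lambda(\varnothing)=\Lambda(D)=0$, part (a) follows.

For (b), we may assume $y(C)=\beta R(C)$, by (a). Fragility then puts $y$ in the core of $\beta R$, so accepting $C$ is optimal for every $\ell$. The penalty weakly lowers each $G_i^\tau$. It does not change the value at $\varnothing$, at the set of all demands, or at $C$ when the deviator is an unprotected pooling worker. The maxima in the proof of Proposition \ref{prop:main} are attained at these sets. The only exception is $G_j^\delta$ for $j\in Y\setminus C$, which is irrelevant because $\theta_j=0$. Hence the relevant thresholds are unchanged, $B_i^1=\varnothing$ for all $i$, and $B_i^\delta=\varnothing$ for $i\in C$.

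In a least continuation, then, a protected deviator is rejected only when all demands are rejected, so she collects no damages. In any other continuation, damages can only raise her payoff. A rejected demand by a pooling worker is still worse than her payoff on the path. Both halves of the proof of Lemma \ref{lem:three} therefore give conditions (ii) and (iii), whatever $\ell$ and $\alpha$ are.
\end{proof}

Part (a) fixes the wage bill of a given screening set, but the constraints on its division loosen as $\ell$ grows. An unprotected worker can make a larger concession without tempting the firm to accept her alone. This can pay for the demand of a protected colleague.

\begin{proposition}\label{prop:example}
The symmetry of offers cannot be dropped from Proposition 3 of VS. There is a two-worker economy with a symmetric network in which the protected worker pools in every pure equilibrium when $\ell=0$, but screens in some pure equilibrium for every $\ell\ge1/5$ and every $\alpha$.
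\end{proposition}

\begin{proof}
Let $s'=1$, $s''=2$, $p=2/3$, $\delta=\rho=1/2$ and $\beta_1=\beta_2=\beta=1/10$. Let $Y=\{2\}$, $c_1=0$ and $c_2=1/5$. Then
\[
\theta_1=\tfrac12,\quad\theta_2=0,\quad u_1=0.325,\quad u_2=0.03,\quad v_1,v_2<0,
\]
while $\beta R(\{i\})=0.15$ and $\beta R(W)=0.2$.

Let $\ell=0$. If $2\in C$, condition (i) requires $y_2\ge0.05>u_2$, contradicting (ii). The set $C=\varnothing$ violates (iii), since $\hat y_1^1=0.15<u_1$. The set $C=\{1\}$ with $y_1=0.15$ satisfies all three conditions. So this is the unique pure outcome, and the high type pays wages $(1.35,\,1)$.

Let $\ell\ge1/5$, and take $C=W$ and $y=(0.25,-0.05)$. The firm gains $0$ from accepting both demands, $0.1-\ell/2\le0$ from accepting only worker 1, and $-0.2$ from accepting only worker 2. So it is willing to accept both. The workers' payoffs are $U_1=0.075$ and $U_2=0.08$.

Worker 2 always has $t_2\equiv1$. If she demands more, the firm can optimally reject both demands, and her payoff is negative. A lower demand is accepted and pays less. Pooling yields at most $\beta(1-\gamma_2)\rho=0.04$. Worker 1 collects no damages, so Lemma \ref{lem:three} applies to her. Because $y_2<0$, we have $B_1^\delta=B_1^1=\varnothing$, and also $\hat y_1^1=0.25$ and $\hat y_1^\delta=0.2$. Thus $V_1^0=0$, $V_1^\delta<0$ and $V_1^1=U_1$. This is an equilibrium, and the high type pays wages $(1.25,\,1.55)$.
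\end{proof}

In the example the penalty is not paid on the path or after any unilateral deviation, yet it reverses the pay gap. It does not remove the old equilibrium, which survives by Proposition \ref{prop:fine}(b). Under the salary negotiation defense, a penalty can make it possible for a protected worker to screen without ensuring that she does.

\appendix

\section{Hardness of recognizing screening sets}\label{app:hard}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
Let $s'=1$, $s''=2$, $p=2/3$, $\delta=3/5$ and $\beta=1/16$. Then $\theta=1/2$, $u=4\beta<1-\delta$ and $v<0$. Put $g=1-\delta=2/5$ and $b=\delta\theta=3/10$. Write $x=y/\beta$, and let $\sigma(A)=R(A)-x(A)$ be the slack of $A$. Conditions (i) and (ii) reduce to
\begin{equation}\label{eq:reduced}
\sigma\ge0,\qquad\sigma(C)=0,\qquad x_i+b\,r_i(B_i)\le4\quad\text{for all }i\in C.
\end{equation}
Here $B_i=\varnothing$ if and only if $\sigma(A)\ge g\,r_i(A)$ for all $A\subseteq C\setminus i$. Otherwise $r_i(B_i)>0$.

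I reduce from Subset Sum \citep{karp1972}. Scale an instance so that its positive items total less than $1/2$. We may assume that the target is positive and at most this total. Add three \emph{large} items of size $1/2$, and add $3/2$ to the target. This does not change the answer. Let the resulting sizes be $\rho_1,\dots,\rho_N$, with total $S<2$ and target $T\in(3/2,S]$. Write $\rho(X)=\sum_{k\in X}\rho_k$, and put
\[
Q_0=g/2,\qquad M=Q_0+b(S-T).
\]

\medskip\noindent\emph{The network.} The set $C$ consists of a worker $\mathsf z$ and, for each item $k$, workers $\mathsf a_k$ and $\mathsf o_k$. Worker $\mathsf o_k$ observes $\mathsf a_k$ with probability $\rho_k$. Members of $C$ observe no one else. The workers outside $C$ are as follows.
\begin{itemize}
\item For each $k$, a \emph{link} worker observes $\mathsf a_k$ and $\mathsf z$.
\item One \emph{hub} worker observes $\mathsf z$ and all the $\mathsf o_k$.
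\item There are $N$ \emph{common} workers, each of whom observes all the $\mathsf o_k$.
\item Each $\mathsf o_k$ has a private audience of expected size $2+\rho_k-M/N$, and $\mathsf z$ has one of expected size $2+Q_0-gT$. These sizes lie in $(0,3)$, so each audience can consist of three workers who observe that one member of $C$ with a suitable probability.
\item Twelve further workers observe everyone outside $C$ and no one in $C$.
\end{itemize}
The last group gives $e_j\ge11\delta$ for every $j\notin C$. So $\hat y_j^1\geq\hat y_j^\delta\ge11\beta\delta>1-\delta$, and (iii) is vacuous. It remains to show that \eqref{eq:reduced} has a solution if and only if $\rho(X)=T$ for some $X$.

\medskip\noindent\emph{From a subset to an equilibrium.} Suppose $\rho(X)=T$. I build $x$ by dividing each $r_j(C)$ among the members of $C$ whom $j$ observes.

Each $\mathsf a_k$ and $\mathsf z$ pays for her own unit. The unit of $\mathsf o_k$ is split, with $\rho_k$ paid by $\mathsf a_k$ and $1-\rho_k$ by $\mathsf o_k$. A private audience is paid for by the worker it observes. Of link $k$, worker $\mathsf z$ pays $g\rho_k\one\{k\in X\}$ and $\mathsf a_k$ pays the rest. Of the hub, $\mathsf z$ pays $1-Q_0$ and $\mathsf o_1$ pays $Q_0$. The common workers are divided so that the hub and common payments of $\mathsf o_k$ add up to
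\[
1+M/N-b\rho_k\one\{k\notin X\}.
\]
These amounts sum to $N+Q_0$, as required. Each $\mathsf o_k$ pays at least $1-b/2-Q_0>g/2$ for the common workers.

Each division lies in the core of the corresponding $r_j$. So $\sigma$ is a sum of nonnegative terms, one for each $j$, and $\sigma(C)=0$. Also $x_{\mathsf a_k}\le3$, $x_{\mathsf z}=4$ and $x_{\mathsf o_k}=4-b\rho_k\one\{k\notin X\}$. Thus \eqref{eq:reduced} holds provided that $B_{\mathsf o_k}=\varnothing$ for $k\in X$. To check this, take $A$ containing $\mathsf a_k$ but not $\mathsf o_k$. If $A$ contains some $\mathsf o_l$, the common workers contribute slack above $g/2$. If it contains no $\mathsf o_l$ but contains $\mathsf z$, the hub contributes $Q_0=g/2$. Otherwise link $k$ contributes $g\rho_k$. In every case $\sigma(A)\ge g\rho_k$.

\medskip\noindent\emph{From an equilibrium to a subset.} Suppose $x$ satisfies \eqref{eq:reduced}. Let $X=\{k:B_{\mathsf o_k}=\varnothing\}$, so that $x_{\mathsf o_k}\le4-b\rho_k\one\{k\notin X\}$. Let $H=\{\mathsf a_1,\dots,\mathsf a_N\}$, $Z=H\cup\{\mathsf z\}$ and $Q=\sigma(Z)$. By construction,
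\[
R(C)-R(Z)=4N-M,\qquad R(Z)-R(H)=4+Q_0-gT.
\]
The first identity and $\sigma(C)=0$ give $Q\le Q_0+b(\rho(X)-T)$. The second identity and $x_{\mathsf z}\le4$ give $\sigma(H)\le Q-Q_0+gT$. No worker observes two members of $H$, so $\sigma(H)=\sum_k\sigma(\{\mathsf a_k\})\ge g\rho(X)$. Hence
\begin{equation}\label{eq:sandwich}
g\big(\rho(X)-T\big)\le Q-Q_0\le b\big(\rho(X)-T\big).
\end{equation}
Since $b<g$, we get $\rho(X)\le T$. If $X$ had no large item, then $\rho(X)-T<-1$ and $Q<Q_0-b<0$, which is impossible. So $X$ contains a large item $k$. As $Z$ contains $\mathsf a_k$ but not $\mathsf o_k$, we have $Q\ge g\rho_k=Q_0$. Now \eqref{eq:sandwich} gives $\rho(X)\ge T$, and so $\rho(X)=T$.
\end{proof}

\end{document}
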